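# Almost all K-types of a representation of p-adic GL(n) occur in every compatible principal series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nevins proved that a depth-zero Deligne–Lusztig supercuspidal representation and a compatible depth-zero principal series have infinitely many $K$-types in common. We extend this to irreducible representations of any depth of any split reductive group. For $\mathrm{GL}_n$ and $\mathrm{SL}_n$ we replace "infinitely many" by "all but finitely many", with a sharp bound on the exceptions for $\mathrm{GL}_n$. We also settle Nevins's expectation that atypical components of depth-zero supercuspidals occur in principal series: it holds in type A and fails in every other type.

## 1. Introduction

Let $F$ be a non-archimedean local field, of any characteristic and residual characteristic. Write $\mathcal O$ for its ring of integers, $\mathfrak p=\varpi\mathcal O$ for the maximal ideal, and $k=\mathbb F_q$ for the residue field.

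Let $G$ be the group of $F$-points of a split connected reductive group that is not a torus. Let $Z$ be its centre and $B=TU$ a Borel subgroup, with root subgroups $U_\alpha$. Using a Chevalley model, put $K=G(\mathcal O)$, and let $K_\ell$ be the kernel of reduction modulo $\mathfrak p^\ell$. Write $B_0,T_0,U_0$ for the intersections with $K$, and $T_\ell=T\cap K_\ell$.

Representations are smooth and complex. A *$K$-type* of $\pi$ is an irreducible constituent of $\pi|_K$. Its *level* is the least $\ell\ge1$ such that $K_\ell$ acts trivially, and its *depth* is $\ell-1$.

For a character $\chi$ of $T$, let $I(\chi)=\mathrm{Ind}_B^G\chi$ (normalized induction). We call $\chi$ *compatible* with an irreducible $\pi$ if it agrees with the central character of $\pi$ on $Z\cap K$. Since $I(\chi)|_K=\mathrm{Ind}_{B_0}^K\chi$, an irreducible representation of $K$ occurs in $I(\chi)$ if and only if it contains a *$\chi$-vector*, meaning a nonzero vector on which $B_0$ acts by $\chi$.

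### Previous results

Nevins [N1, Theorem 7.4] treats $G$ semisimple and simply connected, with $q$ odd. She proves that a Deligne–Lusztig supercuspidal $\text{c-Ind}_{G_x}^G\tau$ and a depth-zero $I(\chi)$ share infinitely many $K$-types, provided a Weyl conjugate of $\chi$ matches the central character of $\tau$. In the introduction of [N1] she expects all atypical components of depth-zero supercuspidals to occur in compatible principal series, and leaves this open.

The other results known to me are as follows.

* For $\mathrm{GL}_2$, Casselman [C] showed that the restriction to $K$ of an infinite-dimensional irreducible representation is determined by its central character, apart from a finite-dimensional summand.
* For $\mathrm{GL}_3$, principal series are analysed in [CN, OS] and recently in [D]. In [N1, §8], three Mackey components of supercuspidals of $\mathrm{SL}_3$ are embedded in the unramified principal series.
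* Latham [L] and Latham–Nevins [LN] show that many $K$-types of a supercuspidal occur in *some* inertially inequivalent representation. That representation is not prescribed and need not be a principal series.
* For $\mathrm{GL}_n$, Howe [H] and Henniart–Vignéras [HV] write $\pi$ as an integral combination of the $\mathrm{Ind}_P^G1$; see [N2] for $\mathrm{SL}_2$. These are virtual identities on a sufficiently small open subgroup, rather than on $K$.

### New results

**Theorem A.** *Let $\pi$ be an irreducible representation of $G$ on which no root subgroup acts trivially, and let $\chi$ be compatible with $\pi$.*

1. *For every sufficiently large $d$, the representations $\pi$ and $I(\chi)$ have a common $K$-type of depth $d$ or $d+1$.*
2. *Their restrictions to any compact open subgroup have infinitely many irreducible constituents in common.*

The hypothesis on $\pi$ holds for every supercuspidal. If the root system is irreducible, it holds for every infinite-dimensional irreducible $\pi$. Compatibility is necessary for a common $K$-type, and it follows from Nevins's condition. So Theorem A contains [N1, Theorem 7.4]. The alternative "$d$ or $d+1$" cannot be removed: the $K$-types of a depth-zero supercuspidal of $\mathrm{SL}_2$ have depths of a single parity [N1, §5].

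The main result is the following.

**Theorem B.**

1. *Let $G=\mathrm{GL}_n(F)$ and $m\ge1$. Let $\pi$ be irreducible with $\pi^{K_m}\neq0$, and let $\chi$ be any compatible character trivial on $T_m$. Then every $K$-type of $\pi$ of level at least $nm$ occurs in $I(\chi)$.*
2. *The bound $nm$ is best possible whenever $n\ge2$ and $(q,m)\neq(2,1)$.*
3. *Let $G=\mathrm{GL}_n(F)$ or $\mathrm{SL}_n(F)$, let $\pi$ be irreducible, and let $\chi$ be compatible. Then all but finitely many $K$-types of $\pi$ occur in $I(\chi)$. If $\pi$ and $\chi$ have depth zero, every $K$-type of depth at least $n-1$ does.*

The last theorem settles Nevins's expectation, and shows that Theorem B(3) does not extend to all split groups.

**Theorem C.** *Let $G$ be split, simply connected and almost simple.*

1. *If $G=\mathrm{SL}_n(F)$, every positive-depth $K$-type of a depth-zero supercuspidal representation occurs in some compatible depth-zero principal series.*
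2. *If $G$ is not of type A, there is a vertex $x$ with the following property. For every irreducible cuspidal representation $\tau$ of the reductive quotient of $G_x$, the representation $\text{c-Ind}_{G_x}^G\tau$ has an atypical $K$-type that occurs in no principal series.*
3. *If $G=\mathrm{Sp}_{2n}(F)$ with $n\geq2$, one can choose $x$ so that there are infinitely many such $K$-types.*

All three theorems concern occurrence, not multiplicities. I do not decide whether the exceptions in C(2) can be infinite in number outside type C.

## 2. Proof of Theorem A

The two lemmas of this section are elementary, and I claim no priority for them. The first is a standard form of the Mautner phenomenon, and the second uses the argument behind the Kirillov model. See [LP] for recent work on restriction to Borel and unipotent subgroups.

**Lemma 2.1.** *No nonzero vector of $\pi$ is fixed by a root subgroup.*

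*Proof.* Suppose $U_\alpha$ fixes $v\ne0$. The stabilizer of $v$ is open, so it contains a nontrivial element of $U_{-\alpha}$. It therefore contains $\langle U_\alpha,U_{-\alpha}\rangle$, and in particular $\alpha^\vee(F^\times)$. Conjugating small subgroups of $U_\beta$ by $\alpha^\vee(F^\times)$ shows that it contains $U_\beta$ whenever $\langle\beta,\alpha^\vee\rangle\neq0$.

By iteration, $v$ is fixed by all root subgroups in the irreducible component of $\alpha$. These generate a normal subgroup of $G$, which must then act trivially on $\pi$. This contradicts the hypothesis. ∎

**Lemma 2.2.** *The restriction $\pi|_{T_0}$ contains every character of $T_0$ that agrees with the central character on $Z\cap K$.*

*Proof.* Let $v\neq0$ have $T_0$-weight $\mu$. Let $\alpha$ be a root, and let $\eta$ be a character of $\mathcal O^\times$ trivial on $1+\mathfrak p^c$, where $c\ge1$.

By Lemma 2.1 there is a least $j$ such that $U_\alpha(\mathfrak p^j)$ fixes $v$. Under $U_\alpha(\mathfrak p^{j-c})$, the vector $v$ has a nonzero component $v'$ whose character is trivial on $\mathfrak p^j$ but not on $\mathfrak p^{j-1}$. The stabilizer of this character in $T_0$ is
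$$T'=\{t\in T_0:\alpha(t)\in1+\mathfrak p^c\},$$
and $T'$ acts on $v'$ by $\mu$. Hence $v'$ generates $\mathrm{Ind}_{T'}^{T_0}\mu$, which contains $\mu\cdot(\eta\circ\alpha)$.

So the set of weights is stable under multiplication by all $\eta\circ\alpha$. The simple roots embed $T_0/(Z\cap K)$ as a closed subgroup of a product of copies of $\mathcal O^\times$. Every character of this quotient is therefore a product of characters $\eta\circ\alpha$. ∎

*Proof of Theorem A.* Choose a vector of $T_0$-weight $\chi$. After translating it by a suitable element of $T$, it is fixed by $U_0$. This gives a $\chi$-vector $v$.

Let $\theta$ be the highest root of an irreducible component, and put $s=\theta^\vee(\varpi)^{-1}$. Since $s^{-1}U_0s\subset U_0$, each $s^iv$ with $i\ge0$ is a $\chi$-vector. Let $\ell_i\geq1$ be least such that $K_{\ell_i}$ fixes $s^iv$. Then $s^iv$ has a nonzero component in a $K$-type of level $\ell_i$, and that $K$-type occurs in $I(\chi)$.

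The vector $v$ is fixed by $U_{-\theta}(\mathfrak p^{\ell_i-2i})$, so Lemma 2.1 gives $\ell_i\to\infty$. Also $|\langle\alpha,\theta^\vee\rangle|\le2$ for all roots $\alpha$, so $s^{-1}K_{\ell+2}s\subset K_\ell$ and $\ell_{i+1}\le\ell_i+2$. This proves (1).

Let $K'$ be a compact open subgroup. Then $K'\cap B\subset tB_0t^{-1}$ for some $t\in T$. By the above, the $\chi$-eigenspace of $K'\cap B$ in $\pi$ is infinite-dimensional. By admissibility it meets infinitely many $K'$-isotypic components. Each of the corresponding irreducible representations occurs in $\mathrm{Ind}_{K'\cap B}^{K'}\chi\subset I(\chi)|_{K'}$. ∎

## 3. Two lemmas over $\mathcal O/\mathfrak p^m$

Put $R=\mathcal O/\mathfrak p^m$ and $V=R^n$, with basis $(f_i)$ and dual basis $(f_i^*)$. A bar denotes reduction modulo $\mathfrak p$. For $v\in V$ and $\varphi\in V^*$, write $v\otimes\varphi$ for the map $x\mapsto\varphi(x)v$. Fix a character $\psi$ of $R$ that is nontrivial on $\varpi^{m-1}R$.

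For a subspace $S\subset\bar V$, define the group
$$N_S=\{1+\varpi^{m-1}y:\ y\in\mathrm{End}(V),\ \bar y\bar V\subset S,\ \bar yS=0\}.$$
Fix $a,b\ge1$ with $a+b=n$. Let $V^-=\langle f_{a+1},\dots,f_n\rangle$, and let $P$ be its stabilizer in $\mathrm{GL}_n(R)$.

The first lemma uses matrix Gauss sums, in the spirit of Gurevich and Howe's work on rank.

**Lemma 3.1.** *Let $A\subset\mathrm{End}(V)$ be a unital subring preserving $V^-$, with $N_{\bar V^-}\subset A^\times$. Let $\sigma\ne0$ be a representation of $A^\times$ with no nonzero $N_{\bar V^-}$-fixed vector. Then there is $\varphi\in V^*$ with $\bar\varphi\neq0$ such that $\sigma$ has a nonzero vector fixed by*
$$A^\times_\varphi=\{h\in A^\times:\ h|_{\ker\varphi}=1\}.$$

*Proof.* Extend the function $g\mapsto\sigma(g)$ by zero to $\mathrm{End}(V)$. By Fourier inversion there is $X\in\mathrm{End}(V)$ with
$$\Gamma=\sum_{g\in A^\times}\psi(\operatorname{tr}Xg)\,\sigma(g)\neq0.$$
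We have $\Gamma\sigma(h)=\Gamma$ whenever $h\in A^\times$ satisfies
$$\operatorname{tr}\big(Xg(h-1)\big)=0\quad\text{for all }g\in A^\times.\tag{3.1}$$
So any subgroup whose elements satisfy (3.1) has a nonzero fixed vector.

If $\bar X\bar V^-\subset\bar V^-$, then every element of $N_{\bar V^-}$ satisfies (3.1), which is excluded. Thus $\bar X\bar V^-\not\subset\bar V^-$.

By the Smith normal form, $XV^-$ lies in a free direct summand $E$ of $V$ of rank $b$. We have $\bar E\ne\bar V^-$, and these spaces have equal dimension. Hence there is $\varphi\in V^*$ with $\varphi(E)=0$ and $\varphi(V^-)=R$.

Any $h\in A_\varphi^\times$ has the form $1+v\otimes\varphi$. Since $h$ preserves $V^-$, we have $v\in V^-$. Then $\operatorname{tr}(Xg(h-1))=\varphi(Xgv)=0$, so (3.1) holds. ∎

Let
$$\mathcal U=\{1+\varpi^{m-1}y:\ y\text{ strictly lower triangular}\}\subset P.$$
A character of $\mathcal U$ is *generic* if it has the form $1+\varpi^{m-1}y\mapsto\psi(\varpi^{m-1}\sum_ic_iy_{i+1,i})$ with all $c_i\in R^\times$. Let $B(R)$ be the upper triangular group, and let $\chi=(\chi_1,\dots,\chi_n)$ be a character of its diagonal quotient.

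**Lemma 3.2.** *Let $\sigma$ be a finite-dimensional representation of $P$ on which the scalars act by $\chi$. If $\sigma$ contains a generic character of $\mathcal U$, then it contains the character $\chi$ of $B(R)\cap P$.*

*Proof.* We use induction on $n\geq 2$. Let $w_0$ be the antidiagonal permutation matrix. The automorphism $g\mapsto w_0\,{}^tg^{-1}w_0$ exchanges $a$ and $b$, and preserves $B(R)$, $\mathcal U$ and genericity. So we may assume that $b\ge2$ or $n=2$. Twisting by $\chi_n^{-1}\circ\det$, we may assume that $\chi_n=1$. Put
$$C=\{g\in P:\ gf_j=f_j\text{ for }j<n\},\qquad D=\{g\in P:\ \bar g\text{ is lower triangular}\}.$$

*Step 1: a vector fixed by $C\cap D$.* The group $D$ is the unit group of a subring of $\mathrm{End}(V)$. It normalizes $\mathcal U$ and permutes the generic characters. So it acts on the sum $\sigma_{\rm gen}$ of their eigenspaces.

Every generic character is nontrivial on $N_{\bar V^-}\subset\mathcal U$. Lemma 3.1 therefore gives $\varphi$ and a nonzero vector of $\sigma_{\rm gen}$ fixed by $D_\varphi$.

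Let $j$ be the largest index for which $\varphi(f_j)$ is a unit. If $j<n$, the elements $1+\varpi^{m-1}r\,f_{j+1}\otimes\varphi$, for $r\in R$, form a subgroup of $\mathcal U\cap D_\varphi$. Every generic character is nontrivial on it, which is impossible. So $j=n$.

The identity matrix with its last row replaced by $\varphi$ now lies in $D$, and it conjugates $D_\varphi$ to $C\cap D$. We obtain $0\ne w\in\sigma_{\rm gen}$ fixed by $C\cap D$.

*Step 2: averaging over $C$.* Fix a $P$-invariant inner product. Let $c\in C\setminus D$, and let $i$ be least such that $c_{in}$ is a unit. Then $a<i<n$.

The elements $1+\varpi^{m-1}r\,f_n\otimes f_{i-1}^*$ fix $w$. Their conjugates by $c$ fix $cw$, and these conjugates are the elements
$$1+\varpi^{m-1}r\,(cf_n)\otimes f_{i-1}^*.$$
They form a subgroup of $\mathcal U$ on which every generic character is nontrivial. So $cw\perp\sigma_{\rm gen}$. It follows that $w'=\sum_{c\in C}cw$ satisfies
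$$\langle w',w\rangle=|C\cap D|\,\|w\|^2\neq0.$$

*Step 3: induction.* If $n=2$, then $w'$ is the required vector. Otherwise $P'=P\cap\mathrm{GL}_{n-1}(R)$ is the analogous group for $(a,b-1)$. It normalizes $C$, so it acts on $\sigma^C$ and commutes with averaging over $C$. Hence $\sigma^C$ contains a generic character of $\mathcal U\cap P'$.

Since $\mathrm{diag}(1,\dots,1,z)\in C$, the scalars of $P'$ act on $\sigma^C$ by $\chi_1\cdots\chi_{n-1}$. Now apply the induction hypothesis and use $B(R)\cap P=(B(R)\cap P')C$. ∎

## 4. Proof of Theorem B(1)

Let $G=\mathrm{GL}_n(F)$, with $B$ upper triangular. Let $L=\mathcal O^n$, with basis $(e_i)$. For a lattice $\Lambda\subset F^n$ put
$$G_{\Lambda,m}=1+\varpi^m\mathrm{End}(\Lambda),\qquad J_\Lambda=K\cap G_{\Lambda,m}.$$
Call an irreducible representation $\rho$ of $K$ *$m$-bounded* if $\rho^{J_\Lambda}\neq0$ for some $\Lambda$.

If $\pi$ is irreducible and $\pi^{K_m}\ne0$, then $\pi$ is spanned by the spaces $g\pi^{K_m}=\pi^{G_{gL,m}}$. Projecting to a $K$-type shows that all its $K$-types are $m$-bounded. So it suffices to prove the following.

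**Proposition 4.1.** *Let $\rho$ be $m$-bounded of level $\ell\ge nm$. Let $\chi$ be a character of $T$, trivial on $T_m$, that agrees with the central character of $\rho$ on $\mathcal O^\times$. Then $\rho$ has a $\chi$-vector.*

We use induction on $n$. The case $n=1$ is trivial, so let $n\geq2$.

### 4.1. A minimal lattice

Choose $\Lambda\supset L$ with $\rho^{J_\Lambda}\ne0$ and $[\Lambda:L]$ minimal. The group $J_\Lambda$ depends only on the homothety class of $\Lambda$. So after conjugating by $K$, the lattice $\Lambda$ has a basis
$$f_i=\varpi^{-t_i}e_i,\qquad t_1\ge\dots\ge t_n=0.$$

Since $K_{m+t_1}\subset J_\Lambda$ and $K_{m+t_1}$ is normal in $K$, we have $\ell\le m+t_1$. Thus $t_1\ge(n-1)m$, and there is an index $a$ with
$$t_a-t_{a+1}\ge m.\tag{4.1}$$

Identify $\Lambda/\varpi^m\Lambda$ with the module $V$ of §3. The image of $\mathrm{End}(L)\cap\mathrm{End}(\Lambda)$ in $\mathrm{End}(V)$ is
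$$A=\{x\in M_n(R):\ x_{ij}\in\varpi^{t_i-t_j}R\ \text{ for }i<j\}.$$
By (4.1), $A$ preserves $V^-$. Put $H=K\cap\mathrm{GL}(\Lambda)$, so that $H/J_\Lambda=A^\times$. Fix an irreducible $H$-submodule $W\subset\rho^{J_\Lambda}$.

Let $S_0=\langle\bar f_i:t_i=0\rangle\subset\bar V^-$ be the image of $L$ in $\bar V$. For a subspace $S\subset \bar V$, let $\Lambda_S\subset\Lambda$ be its preimage. In a basis adapted to $S$ one sees that $G_{\Lambda_S,m}\subset\mathrm{GL}(\Lambda)$, with image $N_S$ in $\mathrm{GL}(V)$.

If $S_0\subset S\subsetneq\bar V$, then $L\subset\Lambda_S\subsetneq\Lambda$. Minimality therefore gives
$$W^{J_{\Lambda_S}}=0,\quad\text{and hence}\quad W^{N_S\cap A^\times}=0,\qquad\text{for }S_0\subset S\subsetneq\bar V.\tag{4.2}$$

We now distinguish two cases, according to whether $\dim S_0\ge2$ or $\dim S_0=1$.

### 4.2. The case $t_{n-1}=0$

Here $n\ge3$, by (4.1). Twist $\rho$ and $\chi$ by $\chi_n^{-1}\circ\det$. This changes neither the level nor any space $\rho^{J_{\Lambda'}}$, so we may assume that $\chi_n=1$.

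By (4.2) for $S=\bar V^-$, Lemma 3.1 applies to $W$. It gives $\varphi$ with $W^{A_\varphi^\times}\ne0$. Since $N_{\ker\bar\varphi}\cap A^\times\subset A_\varphi^\times$, (4.2) shows that $\bar\varphi(S_0)\neq0$.

Thus $\varphi(f_j)$ is a unit for some $j$ with $t_j=0$. The rows of $A$ indexed by such $j$ are unconstrained, so $\varphi=f_n^*\circ g$ for some $g\in A^\times$. After conjugating, we obtain $0\neq w\in W$ fixed by $A^\times_{f_n^*}$. In particular, $w$ is fixed by
$$\widetilde C=\{g\in K:\ ge_j=e_j\text{ for }j<n\}\subset H.$$

The group $K'=\mathrm{GL}_{n-1}(\mathcal O)$, embedded in the upper left corner, acts on $\rho^{\widetilde C}$. Note that $\ell-m-1\geq1$.

*Claim: $w$ is not fixed by $K'_{\ell-m-1}$.*

Suppose it is, and write $u_{ij}(x)$ for the elementary matrices in the basis $(e_i)$. Since $t_{n-1}=t_n$, we have $u_{n,n-1}(\mathfrak p^m)\subset J_\Lambda$. For $j\le n-2$,
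$$[u_{n,n-1}(x),u_{n-1,j}(y)]=u_{nj}(xy).$$
So $w$ is fixed by $u_{nj}(\mathfrak p^{\ell-1})$ for every $j<n$. These groups, together with $K'_{\ell-1}$ and $\widetilde C\cap K_{\ell-1}$, generate $K_{\ell-1}$. Then $K_{\ell-1}$ acts trivially on the irreducible representation $\rho$, a contradiction. This proves the claim.

Hence $w$ has a nonzero component in an irreducible $K'$-summand $\rho'$ of $\rho^{\widetilde C}$ of level at least $\ell-m\ge(n-1)m$. This component is fixed by $J_\Lambda\cap K'$, which is the group $J_{\Lambda'}$ for $\Lambda'=\bigoplus_{i<n}\mathcal Of_i$. So $\rho'$ is $m$-bounded. Its central character is $\chi_1\cdots\chi_{n-1}$.

By induction, $\rho'$ has a $(\chi_1,\dots,\chi_{n-1})$-vector. Since $B_0=(B_0\cap K')\widetilde C$, this is a $\chi$-vector of $\rho$.

### 4.3. The case $t_{n-1}>0$

Now $S_0=k\bar f_n$. If $m=1$, choose $a=n-1$ in (4.1). Put $\sigma=\mathrm{Ind}_{A^\times}^PW$.

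**Step 1: $\sigma$ contains a generic character of $\mathcal U$.**

*Suppose $m=1$.* Then $P$ stabilizes $S_0$. By Mackey's formula and (4.2), $\sigma^{N_S}=0$ for all proper $S\supset S_0$. We apply Gelfand's classical argument for the mirabolic group.

Let $\mathcal U_i\subset\mathcal U$ consist of the matrices that differ from the identity only in row $i$. Let $\sigma_i$ be the subspace on which, for every $j>i$, the group $\mathcal U_j$ acts by $u\mapsto\psi(u_{j,j-1})$. Thus $\sigma_n=\sigma$.

Suppose $\sigma_i\neq0$ with $i\ge2$. This space is stable under $\mathrm{GL}_{i-1}(k)\ltimes\mathcal U_i$. A $\mathcal U_i$-fixed vector in it would be fixed by $N_S$ for $S=\langle f_i,\dots,f_n\rangle$. So a nontrivial character of $\mathcal U_i$ occurs. All such characters are conjugate under $\mathrm{GL}_{i-1}(k)$, so $\sigma_{i-1}\neq0$. Hence $\sigma_1\ne0$, as required.

*Suppose $m\ge2$.* The group $\mathcal E=P\cap(1+\varpi^{m-1}\mathrm{End}V)$ is abelian and normal in $P$. Its characters are
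$$\theta_X(1+\varpi^{m-1}y)=\psi(\varpi^{m-1}\operatorname{tr}X\bar y),\qquad X\in\mathrm{End}(\bar V).$$
We have $\theta_{X+Y}=\theta_X$ for $Y\in\mathfrak n:=\mathrm{Hom}(\bar V/\bar V^-,\bar V^-)$.

Choose $X$ so that the restriction of $\theta_X$ to $\mathcal E\cap A^\times$ occurs in $W$. Then $\theta_X$ occurs in $\sigma$, by Mackey's formula. If $X+Y$ stabilizes a subspace $S$ for some $Y\in\mathfrak n$, then $\theta_X$ is trivial on $N_S\cap A^\times$. So (4.2) gives
$$x:=\bar f_n\ \text{ is a cyclic vector of }X+Y\text{ for every }Y\in\mathfrak n.\tag{4.3}$$

Let $r$ be least with $X^rx\notin\bar V^-$. The vectors $x,\dots,X^{r-1}x$ are independent, so $r\le b$. Choose a complement $V^+$ of $\bar V^-$ containing $X^rx$, and choose $Y\in\mathfrak n$ with $(X+Y)V^+\subset V^+$. Then
$$\langle x,\dots,X^{r-1}x\rangle\oplus V^+$$
is stable under $X+Y$. By (4.3) it equals $\bar V$, so $r=b$.

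Consequently the map $\bar f_{n-i}\mapsto X^ix$, for $0\le i<n$, is invertible and preserves $\bar V^-$. After conjugating $\theta_X$ by an element of $P$, we may assume that $X\bar f_j=\bar f_{j-1}$ for $j\ge2$. Then $\operatorname{tr}X\bar y=\sum_j\bar y_{j,j-1}$ for strictly lower triangular $y$. So $\theta_X|_{\mathcal U}$ is generic.

**Step 2: $W$ embeds in $I(\chi)$ as an $H$-module.**

By Step 1 and Lemma 3.2, $\mathrm{Hom}_P(\sigma,\mathrm{Ind}_{B(R)\cap P}^P\chi)\ne0$. By Mackey's formula, $\mathrm{Ind}_{B(R)\cap P}^P\chi$ is a summand of the restriction to $P$ of
$$\mathrm{Ind}_{B(R)}^{\mathrm{GL}_n(R)}\chi\cong I(\chi)^{G_{\Lambda,m}}.$$
This isomorphism holds because $G=B\,\mathrm{GL}(\Lambda)$ and $\chi|_{T_m}=1$. Frobenius reciprocity and the irreducibility of $W$ give an $H$-embedding $W\hookrightarrow I(\chi)^{G_{\Lambda,m}}$. We regard $W$ as a subspace of $I(\chi)$.

**Step 3: the resulting map $\mathrm{Ind}_H^KW\to I(\chi)$ is injective.**

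This step adapts the idempotent calculus on buildings of [SS, MS]. For a lattice $M$, let $\varepsilon_M$ be the operator on $I(\chi)$ given by averaging over $G_{M,m}$.

Let $g\in K\setminus H$ and $M=g^{-1}\Lambda$. Let $S$ be the image of $\Lambda\cap M$ in $\bar V$. It contains $S_0$, because $L\subset M$. It is proper, because $M\ne\Lambda$ and $[M:L]=[\Lambda:L]$.

Choose a basis $(v_i)$ of $\Lambda$ with $M=\bigoplus\mathfrak p^{d_i}v_i$. Then $S=\langle\bar v_i:d_i\le0\rangle$. Each element of $N_S$ lifts to a matrix $1+y$ in this basis, where $y_{ij}\in\mathfrak p^{m-1}$ if $d_i\le0<d_j$, and $y_{ij}=0$ otherwise. For these indices $\mathfrak p^{m-1}\subset\mathfrak p^{m+d_i-d_j}$, so the lift lies in $G_{M,m}$. Hence
$$J_{\Lambda_S}\subset G_{M,m}\,G_{\Lambda,m}.$$

It follows that $\varepsilon_Mhw=\varepsilon_Mw$ for $h\in J_{\Lambda_S}\subset H$ and $w\in W$. Averaging over $h$ and using (4.2) gives $\varepsilon_MW=0$. Therefore
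$$\varepsilon_\Lambda\,gW=g\,\varepsilon_MW=0\qquad(g\in K\setminus H).$$
Suppose $\sum_{g\in K/H}gw_g=0$ with $w_g\in W$. Applying $\varepsilon_\Lambda g^{-1}$ gives $w_g=0$ for each $g$. This proves injectivity.

By Frobenius reciprocity, $\rho$ occurs in $\mathrm{Ind}_H^KW$. So it occurs in $I(\chi)$. This proves Proposition 4.1 and Theorem B(1). ∎

## 5. Proof of Theorem B(2) and B(3)

**Sharpness.** As $(q,m)\ne(2,1)$, there are unitary characters $\chi_1,\dots,\chi_n$ of $F^\times$ of conductor exactly $m$. Put $\omega=\prod\chi_i$. Let $\pi$ be induced from the character $1\otimes\omega$ of the standard parabolic subgroup of type $(n-1,1)$. Both $\pi$ and $I(\chi)$ are irreducible, being induced from unlinked segments [Z, Theorem 4.2]. They have the same central character.

We have $\dim\pi^{K_j}\le|\mathbb P^{n-1}(\mathcal O/\mathfrak p^j)|$, with equality for $j\ge m$. So $\pi^{K_m}\neq0$, and $\pi$ has a $K$-type $\rho$ of level exactly $\ell=nm-1\geq m$. By Frobenius reciprocity, $\rho$ has a nonzero vector fixed by the group of matrices in $K$ whose last row is congruent to $(0,\dots,0,1)$ modulo $\mathfrak p^\ell$.

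By [JPSS], an irreducible generic representation has such a vector only if its conductor is at most $\ell$. The conductor of $I(\chi)$ is $nm$. So $\rho$ does not occur in $I(\chi)$. ∎

**Part (3) for $\mathrm{GL}_n$.** Choose $m$ large in part (1); one can take $m=1$ in depth zero. By admissibility, only finitely many $K$-types of $\pi$ have level below $nm$.

**Part (3) for $\mathrm{SL}_n$.** Keep the notation of §4, and let a superscript $1$ denote intersection with $\mathrm{SL}_n(F)$. Choose $m$ so that $\chi$ is trivial on $T_m^1$ and $\pi$ has a nonzero vector fixed by some $G^1_{\Lambda,m}$. In depth zero, take $m=1$.

By compactness there is $m'\ge m$ such that
$$z\in\mathcal O^\times,\quad z^n\in1+\mathfrak p^{m'}\quad\Longrightarrow\quad z\in\mu_n(F)(1+\mathfrak p^m).\tag{5.1}$$
If $m=1$, Teichmüller representatives show that $m'=1$ works.

Let $\rho$ be a $K^1$-type of $\pi$ of level at least $nm'$. As before, it has a nonzero vector fixed by some $J_\Lambda^1$. By Mackey's formula, $\mathrm{Ind}_{K^1}^K\rho$ has an $m$-bounded constituent $\tilde\rho$. This constituent contains $\rho$, is $m'$-bounded, and has level at least $nm'$. Its central character $\tilde\omega$ is trivial on $1+\mathfrak p^m$ and agrees with $\chi$ on $\mu_n(F)$.

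So $tz\mapsto\chi(t)\tilde\omega(z)$ is a character of $T_0^1\mathcal O^\times$. It is trivial on the intersection with $T_{m'}$. Indeed, if $tz\in T_{m'}$, then (5.1) gives $z=\zeta z_1$ with $\zeta\in\mu_n(F)$ and $z_1\in1+\mathfrak p^m$, and then $t\zeta\in T_m^1$. Extend it to a character $\tilde\chi$ of $T$ trivial on $T_{m'}$.

By Proposition 4.1, $\tilde\rho$ has a $\tilde\chi$-vector. So some constituent of $\tilde\rho|_{K^1}$ has a $\chi$-vector. Since $K=T_0K^1$, these constituents are all conjugate under $T_0$, which normalizes $B_0^1$ and fixes $\chi$. Hence $\rho$ has a $\chi$-vector. ∎

## 6. Proof of Theorem C

For $G$ as in Theorem C, the depth-zero supercuspidals are the representations $\text{c-Ind}_{G_x}^G\tau$, with $x$ a vertex and $\tau$ an irreducible cuspidal representation of the reductive quotient. This is due to Morris and Moy–Prasad; see [N1, §2]. The restriction to $K$ is the sum of the *Mackey components*
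$$\mathrm{Ind}_{K\cap G_{gx}}^K{}^g\tau,\qquad g\in K\backslash G/G_x.$$

### 6.1. Type A

In the next two lemmas, all vector spaces are over $k$. The group $N_S$ is the unipotent radical of the stabilizer of $S$, and $\psi$ is a nontrivial character of $k$. For $E\subset X$, let $\Gamma(X,E)\subset\mathrm{GL}(X)$ be the pointwise stabilizer of $E$.

**Lemma 6.1.** *Let $X=E\oplus Y$. Let $\sigma\ne0$ be a representation of $\Gamma(X,E)$ with $\sigma^{N_S}=0$ whenever $E\subset S\subsetneq X$. Then $\sigma$ has a nonzero vector fixed by a maximal unipotent subgroup of $\mathrm{GL}(Y)$.*

*Proof.* Use induction on $\dim Y$, the case $Y=0$ being trivial. Choose a character $y\mapsto\psi(\operatorname{tr}\xi y)$ of $N_E\cong\mathrm{Hom}(Y,E)$ with nonzero eigenspace $\sigma_\xi$. By hypothesis, $\xi\in\mathrm{Hom}(E,Y)$ is nonzero. Write $Y=E_1\oplus Y_1$ with $E_1=\operatorname{im}\xi$. The stabilizer of $\xi$ in $\mathrm{GL}(Y)$ is $\Gamma(Y,E_1)$.

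If $E_1\subset S\subsetneq Y$, the character is trivial on $\mathrm{Hom}(Y/S,E)$. So a vector of $\sigma_\xi$ fixed by $N_S\subset\mathrm{GL}(Y)$ is fixed by $N_{E\oplus S}$, and is zero. By induction, $\sigma_\xi$ has a nonzero vector fixed by a maximal unipotent subgroup of $\mathrm{GL}(Y_1)$.

That subgroup equals $U_Y\cap\Gamma(Y,E_1)$ for a maximal unipotent subgroup $U_Y\subset\mathrm{GL}(Y)$ whose flag passes through $Y_1$. Since $\sigma|_{\mathrm{GL}(Y)}$ contains $\mathrm{Ind}_{\Gamma(Y,E_1)}^{\mathrm{GL}(Y)}\sigma_\xi$, Mackey's formula gives $\sigma^{U_Y}\neq0$. ∎

**Lemma 6.2.** *Let $\tau$ be a cuspidal representation of $\mathrm{GL}_n(k)$, and let $Q$ be a proper parabolic subgroup. Every irreducible constituent $\lambda$ of $\tau|_Q$ has a nonzero vector fixed by a maximal unipotent subgroup of a Levi factor of $Q$.*

*Proof.* By the Bruhat decomposition and Mackey's formula, the conclusion is equivalent to $\lambda$ occurring in $(\mathrm{Ind}_{U(k)}^{\mathrm{GL}_n(k)}1)|_Q$. So it suffices to treat maximal $Q$.

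Write $k^n=V^+\oplus V^-$, with $Q$ the stabilizer of $V^-$ and $M=\mathrm{GL}(V^+)\times\mathrm{GL}(V^-)$. Choose a character of the unipotent radical occurring in $\lambda$. By cuspidality it is given by a nonzero $\xi:V^-\to V^+$. Let $\lambda_\xi$ be its eigenspace and $M_\xi$ its stabilizer in $M$. Then $\lambda|_M$ contains $\mathrm{Ind}_{M_\xi}^M\lambda_\xi$.

Write $V^+=\operatorname{im}\xi\oplus Y$ and $V^-=\ker\xi\oplus Y'$. The group $M_\xi$ contains the commuting subgroups
$$\Gamma^+=\Gamma(V^+,\operatorname{im}\xi),\qquad\Gamma^-=\{g\in\mathrm{GL}(V^-):\xi g=\xi\}.$$

If $\operatorname{im}\xi\subset S\subsetneq V^+$, a vector of $\lambda_\xi$ fixed by $N_S\subset\Gamma^+$ is fixed by $N_{S\oplus V^-}$, and so is zero by cuspidality. Thus Lemma 6.1 applies to $\Gamma^+$. By duality it applies to $\Gamma^-\cong\Gamma((V^-)^*,(\ker\xi)^\perp)$.

Apply it first to $\Gamma^+$, and then to $\Gamma^-$ acting on the resulting fixed space. We obtain a nonzero vector of $\lambda_\xi$ fixed by $U_Y\times U_{\ker\xi}$, a product of maximal unipotent subgroups of $\mathrm{GL}(Y)$ and $\mathrm{GL}(\ker\xi)$.

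Extend these to maximal unipotent subgroups $U^\pm\subset\mathrm{GL}(V^\pm)$ whose flags pass through $Y$ and $Y'$ respectively. Choose them so that the flags induced on $V^+/Y$ and $Y'$ are opposite under the isomorphism given by $\xi$. An element of $M_\xi\cap(U^+\times U^-)$ then acts trivially on $\operatorname{im}\xi$ and on $Y'$. So this intersection is $U_Y\times U_{\ker\xi}$, and Mackey's formula gives $\lambda^{U^+\times U^-}\ne0$. ∎

*Proof of C(1).* A positive-depth $K$-type $\rho$ lies in a Mackey component attached to a lattice $\Lambda$ not homothetic to $L$. After conjugating by $K$, write $\Lambda=\bigoplus\mathfrak p^{-t_i}e_i$ with $t_1\geq\dots\geq t_n$. Then $K\cap\mathrm{SL}(\Lambda)$ contains $B_0$. Its image in $\mathrm{SL}(\Lambda/\varpi\Lambda)$ is $Q\cap\mathrm{SL}_n(k)$, for a proper lower block triangular parabolic subgroup $Q$.

By Frobenius reciprocity, $\rho$ contains the inflation of an irreducible representation $\lambda$ of this image that occurs in a cuspidal representation of $\mathrm{SL}_n(k)$. Hence $\lambda$ occurs in an irreducible constituent $\tilde\lambda$ of $\tilde\tau|_Q$, for some cuspidal representation $\tilde\tau$ of $\mathrm{GL}_n(k)$.

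By Lemma 6.2, $\tilde\lambda^{U(k)\cap Q}\ne0$. The diagonal torus normalizes $U(k)\cap Q$ and permutes the constituents of $\tilde\lambda|_{Q\cap\mathrm{SL}_n(k)}$ transitively. So $\lambda^{U(k)\cap Q}\ne0$, and therefore $\rho^{U_0T_1}\neq0$. Thus $\rho$ has a $\chi$-vector for some depth-zero $\chi$, which is necessarily compatible. ∎

### 6.2. The other types

We exhibit Mackey components with no nonzero $U_0$-fixed vector. Their constituents occur in no principal series.

In both constructions, $x$ is not $G$-conjugate to the vertex $y$ fixed by $K$. By [L, Theorem 5.1], a representation of $G_y$ that is typical for $\text{c-Ind}_{G_x}^G\tau$ must be conjugate to $(G_x,\tau)$. So all these constituents are atypical.

*Proof of C(2).* Outside type A, the affine node $\alpha_0$ of the extended Dynkin diagram has a unique neighbour $\alpha_1$. The remaining nodes generate a nonempty root subsystem $\Phi'$. Let $x$ be the vertex of the fundamental alcove corresponding to $\alpha_1$; the vertex $y$ corresponds to $\alpha_0$. The reductive quotient of $G_x$ has root system $A_1\sqcup\Phi'$, and the roots in $\Phi'$ vanish at both $x$ and $y$.

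The group $H=K\cap G_x$ contains the standard Iwahori subgroup. So $K=\bigcup_wHwB_0$, with $w$ running over the finite Weyl group. If $\mathrm{Ind}_H^K\tau$ had a nonzero $U_0$-fixed vector, then $\tau$ would have a nonzero vector fixed by $H\cap wU_0w^{-1}$ for some $w$.

This group contains $U_\beta(\mathcal O)$ for every $\beta\in\Phi'$ with $w^{-1}\beta>0$. These roots form a positive system of $\Phi'$. The images of their root groups generate the unipotent radical of a proper parabolic subgroup of the reductive quotient of $G_x$. This contradicts the cuspidality of $\tau$. ∎

*Proof of C(3).* Write $K=\mathrm{Sp}(L)$ with $L=\mathcal Oe\oplus L_0\oplus\mathcal Oe'$. Here $\langle e,e'\rangle=1$, and $L_0$ is a self-dual lattice in the orthogonal complement of $e,e'$. For $s\ge0$, consider the lattice $\Lambda_s$ and its dual:
$$\Lambda_s=\mathfrak p^{-s}e\oplus L_0\oplus\mathfrak p^{s+1}e',\qquad\Lambda_s^\#=\mathfrak p^{-s-1}e\oplus L_0\oplus\mathfrak p^se'.$$
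The $\Lambda_s$ lie in one $G$-orbit and in distinct $K$-orbits. The stabilizer $G_s$ of $\Lambda_s$ is a maximal parahoric subgroup, with reductive quotient
$$\mathrm{Sp}(\Lambda_s/\varpi\Lambda_s^\#)\times\mathrm{Sp}(\Lambda_s^\#/\Lambda_s)=\mathrm{Sp}_{2n-2}(k)\times\mathrm{SL}_2(k).$$

Take $G_x=G_0$. We show that for every $s$ and every conjugate $U'$ of $U$, the image of $U'\cap K\cap G_s$ in this quotient contains the unipotent radical of a proper parabolic subgroup.

Put $\Lambda=\Lambda_s$. There is a Lagrangian subspace $Y$ such that $U'$ contains all the transvections
$$t_{u,c}:v\mapsto v+c\langle v,u\rangle u\qquad(u\in Y,\ c\in F).$$
Let $Y'=Y\cap(FL_0\oplus Fe')$. Then $\dim Y'\ge n-1$ and $Y'\cap\Lambda^\#\subset L$.

Suppose first that some $u\in Y'\cap\Lambda^\#$ is not in $\Lambda$. The $t_{u,c}$ with $c\in\mathfrak p$ lie in $K\cap G_s$ and act trivially on $\Lambda/\varpi\Lambda^\#$. Their image is a full root subgroup of the factor $\mathrm{SL}_2(k)$.

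Otherwise $Y'\cap\Lambda^\#=Y'\cap\Lambda$. Then the image of $Y'\cap\Lambda$ in $\Lambda/\varpi\Lambda^\#$ is isotropic of dimension $\dim Y'\geq n-1$, so it is Lagrangian. The $t_{u,c}$ with $u\in Y'\cap\Lambda$ and $c\in\mathcal O$ lie in $K\cap G_s$ and act trivially on $\Lambda^\#/\Lambda$. Their images generate a Siegel unipotent radical in $\mathrm{Sp}_{2n-2}(k)$, because symmetric matrices are spanned by those of rank one.

By cuspidality and Mackey's formula, none of the Mackey components attached to the $\Lambda_s$ has a nonzero $U_0$-fixed vector. By admissibility, these components contain infinitely many distinct $K$-types. ∎
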